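# Low Rank Phase Retrieval from Subsampled Intensities with Sample Complexity Linear in the Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Low Rank Phase Retrieval (LRPR) asks for an $n\times q$ rank-$r$ matrix given a few phaseless measurements of each column. The best published guarantee uses order $nr^3$ measurements and needs an independent Gaussian matrix for every column. We study the version that arises in imaging: one fixed instrument has $N$ pixels, and a random subset of them is read in each frame. Assume Gaussian temporal coefficients, $r^2\ll q\le N$, and an explicit nondegeneracy condition. We give a polynomial-time algorithm that recovers all $Nq$ intensities from about $Nr+r^2\sqrt{Nq}$ random ones, or from about $Nr+qr^2$ if a few pixels are read more often. We verify the condition for Gaussian instruments, for coded diffraction patterns of delocalized specimens, and for Fourier ptychography of random specimens. With a Gaussian instrument or three coded diffraction patterns, the matrix itself is recovered from $O(nr)$ intensities when $n\gg qr$ and $r$ exceeds a polylogarithmic threshold. This is optimal even for measurements with phases. The algorithm is stable to small additive noise.

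## I. Introduction

Phase retrieval (PR) is the problem of finding $x\in\mathbb C^n$ from intensities $|\phi_i^*x|^2$. It can be solved in polynomial time from $O(n)$ Gaussian measurements [7], or from polylogarithmically many coded diffraction patterns [8]. For a moving specimen, even $n$ measurements per frame may take too long. LRPR [2] assumes that the frames span an $r$-dimensional subspace, so that $q\le n$ frames have only about $nr$ degrees of freedom.

Nayer and Vaswani [1] solved LRPR to accuracy $\epsilon$ from order $nr^2(r+\log(1/\epsilon))$ measurements. They argued, by analogy with sparse PR and matrix completion, that non-convex methods cannot do better. Their theorem needs a new Gaussian matrix for each frame. The motivating application, dynamic Fourier ptychography, instead has fixed Fourier-type measurement vectors and reads only part of the detector in each frame [5], [6].

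This leaves two questions. Can LRPR be proved to work with such an instrument? Can the sample complexity be linear in $r$? We answer both positively for Gaussian temporal coefficients.

### A. The LRPR Problem and Notation

*1) The LRPR problem.* The instrument is a matrix $\Phi\in\mathbb C^{N\times n}$ with rows $\phi_i^*$, where $N\ge8$. The frames are $x_k=Hb_k$, $k\in[q]$, with $H\in\mathbb C^{n\times r}$ and $b_k\in\mathbb C^r$ unknown. Put $w_i=H^*\phi_i$. The intensity at pixel $i$ in frame $k$ is
$$Y_{ik}=|\phi_i^*x_k|^2=|w_i^*b_k|^2.$$
We observe $Y_{ik}$ on a set $\Omega$ that contains each pair independently with probability $\rho$. The main task is to recover all of $Y$. Any stable PR method for the instrument then recovers the frames.

**Assumption 1.1 (Temporal coefficients).** The $b_k$ are independent standard complex Gaussian vectors, independent of $\Phi$, $H$ and $\Omega$.

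**Assumption 1.2 (Nondegeneracy).** After multiplying $H$ by a scalar, there is $\mu\ge1$ such that, for all $i$, unit vectors $u$ and Hermitian matrices $S$,
$$\|w_i\|^2\le\mu,\qquad \frac1N\sum_i|w_i^*u|^4\le\frac{\mu}{r^2},\qquad \frac1N\sum_i(w_i^*Sw_i)^2\ge\frac{\|S\|_F^2}{\mu r^2}.$$

The uniform distribution on the unit sphere satisfies these bounds with $\mu=2$.

*2) Notation.* Let $\Lambda=\mu\log N$. The letters $C,c$ denote numerical constants that may change. We write $a\lesssim b$ or $a=\tilde O(b)$ for $a\le\Lambda^Cb$. "With high probability" (w.h.p.) means failure probability at most $N^{-C}$, where the exponent can be made as large as needed by enlarging the other constants.

The symbols $^*$ and $^+$ denote adjoint and pseudo-inverse. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm of a matrix or linear map, and $e_j$ for the canonical vectors. Let $\operatorname{dist}(x,x')=\min_{|\omega|=1}\|x-\omega x'\|$.

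Let $\mathbb S$ be the $r^2$-dimensional real space of Hermitian $r\times r$ matrices. Real linear maps are extended complex-linearly when needed. Define
$$\mathcal W(S)=N^{-1/2}(w_i^*Sw_i)_{i\le N},\qquad y_k=\mathcal W(b_kb_k^*).$$
Thus $y_k$ is the rescaled $k$-th column of $Y$.

For Hermitian $S$, $\operatorname{top}(S)$ is a vector $x$ minimizing $\|S-xx^*\|_F$; it is a scaled leading eigenvector. The *median* of finitely many points is the one among them that centers the smallest ball containing more than half of them. If more than half lie within $\delta$ of a target, the median lies within $3\delta$.

### B. Contributions, Existing Work, and Related Problems

*1) Contributions.* Theorem 2.1 completes $Y$ from $O(r\log(1/\epsilon))$ entries per row when $N\gg qr^2$ and $r\ge\Lambda^C$, although $Y$ has rank $r^2$. Corollary 2.4 recovers the frames from an optimal $O(nr)$ intensities. To our knowledge these are the first efficient LRPR guarantees that are linear in the rank, and the first for Fourier-type measurements.

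The proof has two main new steps. Lemma 3.2 recovers the $b_k$ from a noisy copy of the space of their quadratic forms, using only $\tilde O(r^2)$ frames. Lemma 3.3 shows that rounding to rank one reduces the relative error by a factor $\sqrt r$, after a suitable change of basis.

*2) Existing work.* LRPR was introduced in [2]. The first complete guarantee [3] used order $nr^4\log(1/\epsilon)$ measurements. This was improved in [1], and [4] obtained the same rate as [1] with a faster algorithm. These guarantees assume independent Gaussian matrices. The evidence for coded diffraction patterns [2] and Fourier ptychography [5] is experimental.

*3) Related problems.* Ordinary matrix completion [11] applies to $Y$ but needs $r^2$ entries per row. Nonlinear completion has been studied for algebraic varieties [15] and for monotone links [16]; the squared modulus is not monotone. Gillis et al. [14] study the fully observed real problem of choosing signs that give rank $r$. They show that it is strongly NP-hard, and fixed-parameter tractable in $r$ for generic matrices. Our running time is polynomial in $r$.

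We borrow the following ideas:

- diagonal deletion for unbalanced matrices [12], and learning only the short side first [13];
- diagonalizing a slice of a third-order tensor [17];
- the Choi matrix of a linear map [18] and its leading eigenvector [19];
- alternating minimization with sample splitting [1], [20];
- metric medians [21];
- frequently read reference samples, as in dynamic MRI [22].

### C. Organization

Section II gives the algorithm and its guarantees. Section III states the lemmas and proves Theorem 2.1. Section IV treats noise and Section V concludes. The appendices contain the remaining proofs.

## II. The Algorithm and Guarantee for Noise-Free LRPR

### A. The Algorithm

The row space of $Y$ consists of the vectors $(b_k^*Sb_k)_k$ with $S\in\mathbb S$. We estimate this space from correlations between frames, and extract the $b_k$ from the way its elements multiply. We then alternate between pixels and frames.

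Set
$$T=\lceil\log_2(1/\epsilon)\rceil,\quad \theta=\Lambda^{-C_1},\quad J=\lceil C\log N\rceil,\quad s=\Big\lfloor\frac q{T+1}\Big\rfloor,\quad p=\frac{\rho}{4J}.$$
Here $C_1$ is a large numerical constant. Exponents hidden in $\lesssim$ never depend on $C_1$.

Take disjoint groups of frames $Q_0,\dots,Q_T$, each of size $s$. By random thinning, obtain from $\Omega$ mutually independent Bernoulli sets: $\Omega^0$ of rate $\rho/2$, and $\Omega^1,\dots,\Omega^{2J}$ of rate $p$. This is possible because the rates sum to $\rho$. Let $\Pi_k^j$ be the diagonal matrix with entries $p^{-1}\mathbb 1\{(i,k)\in\Omega^j\}$.

For vectors indexed by $Q_0$, put $\|x\|_s=\|x\|/\sqrt s$. Let $[x]$ be $x$ with its entries clipped to $[-C\log N,C\log N]$.

**Algorithm 1.** If $r<\theta^{-2}$, complete $Y$ by nuclear norm minimization from each of $\Omega^1,\dots,\Omega^J$, and return the majority answer. Otherwise proceed as follows.

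1. *Subspace.* Let $\tilde M\in\mathbb R^{N\times Q_0}$ have entries $Y_{il}/(p\sqrt{Ns})$ on $\Omega^1$ and zeros elsewhere. Let $\hat K$ be $\tilde M^*\tilde M$ with its diagonal set to zero. Let $\hat K_0$ be the part of $\hat K$ belonging to its $r^2$ largest eigenvalues. Let $\hat P$ project onto the range of $\hat K_0$, and put $L=\hat K_0^+\tilde M^*$.

2. *Rough coefficients.* Work in the range of $\hat P$ with the norm $\|\cdot\|_s$, and put $\hat A_x=\hat P\operatorname{diag}([x])\hat P$. Choose a uniformly random *anchor* $k_0\in Q_0$.
   - Set $\hat\chi=\hat Pe_{k_0}/\|\hat Pe_{k_0}\|_s+\hat P\mathbf 1$.
   - Let $\hat{\mathcal T}$ be the eigenspace of $\hat A_{\hat\chi}$ for the $2r-2$ eigenvalues nearest $2$.
   - Choose any unit $\hat f\in\hat{\mathcal T}$. Let $\hat g$ minimize $\|\hat A_{\hat f}g\|_s$ over unit $g\in\hat{\mathcal T}$.
   - Restrict $\hat A_{\hat f}+\mathrm i\hat A_{\hat g}$ to the complex span of $\hat{\mathcal T}$. Let $\hat h_2,\dots,\hat h_r$ be orthonormal right singular vectors for its $r-1$ smallest singular values.
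   - For $l\in Q_0$, put $a_l=(\hat\chi(l),\hat h_2(l),\dots,\hat h_r(l))$ and $\hat b_l=a_l/\max(\|a_l\|/\sqrt r,\theta^{1/10})$.

3. *Regularization.* Choose $S_l\in\mathbb S$, $l\in Q_0$, to minimize $\|\frac1s\sum_l(S_l-\hat b_l\hat b_l^*)^2\|$ subject to $\|\hat\Psi\|\le\sqrt2$. Here $\hat\Psi:\mathbb R^s\to\mathbb S$ is defined by $\hat\Psi e_l=S_l/\sqrt s$.

4. *First frames.* For $k\in Q_1$, let $\hat b_k$ be the median under $\operatorname{dist}$ of $\operatorname{top}(\hat\Psi L\Pi_k^jy_k)$, $1\le j\le J$.

5. *Iterations.* For $t=1,\dots,T$:
   - For every pixel $i$, put $\hat w_i=\operatorname{top}(\hat S_i)$, where $\hat S_i\succeq0$ minimizes $\sum_{k\in Q_t:(i,k)\in\Omega^0}|\hat b_k^*S\hat b_k-Y_{ik}|$.
   - Define $\hat{\mathcal W}$ like $\mathcal W$, using the $\hat w_i$. Let $\tilde S_k^j$ minimize $\|(\Pi_k^j)^{1/2}(y_k-\hat{\mathcal W}S)\|$ over $S\in\mathbb S$.
   - If $t<T$, then for $k\in Q_{t+1}$ let $\hat b_k$ be the median of $\operatorname{top}(\tilde S_k^j)$, $1\le j\le J$.

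6. *All frames.* For every $k\in[q]$, let $\hat y_k$ be the median of $\hat{\mathcal W}\tilde S_k^j$, $J<j\le2J$.

7. Run Steps 2–6 with $J$ independent anchors. For each $k$, return the median of the resulting $\hat y_k$.

The algorithm does not use $\Phi$ and commutes with rescaling the data. As usual, we count eigendecompositions and semidefinite programs of polynomial size as polynomial-time steps.

### B. Guarantee for Noise-Free LRPR

**Theorem 2.1.** *Let Assumptions 1.1 and 1.2 hold, and let $0<\epsilon<1/2$. Suppose that $\Lambda^Cr^2T\le q\le N$ and*
$$\rho Nq\ \ge\ CNrT+\Lambda^C\big(NT+r^2\sqrt{NqT}\big).\tag{1}$$
*Then, with probability at least $1-N^{-10}$, Algorithm 1 returns estimates with*
$$\|\hat y_k-y_k\|\le\epsilon\|y_k\|\qquad\text{for every }k\in[q].$$
*Its running time is polynomial in $N$.*

Reading a few pixels more often removes $T$ from the leading term.

**Corollary 2.2 (Reference pixels).** *Keep the hypotheses of Theorem 2.1 other than (1). Draw $q$ pixels uniformly with replacement, and sample their rows at rate $\min(1,\Lambda^Cr^2T/q)$. In addition, read any $\lceil Cr+\Lambda^C\rceil$ entries, fixed in advance, from every row. The conclusion of Theorem 2.1 is then attained in polynomial time. The expected number of entries read is at most*
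$$CNr+\Lambda^C(N+qr^2T).$$

We next give instruments that satisfy Assumption 1.2. Write $H=U\Sigma$, where $\Sigma$ is positive diagonal with condition number $\kappa$. Let $\omega=e^{-2\pi\mathrm i/n}$. The coded diffraction pattern with mask $d$ consists of the intensities $|\sum_jd_jx(j)\omega^{jf}|^2$, $f\in\mathbb Z_n$.

**Proposition 2.3.** *Assumption 1.2 holds with $\mu=C\kappa^4\log N$, with probability at least $1-N^{-10}-C\gamma r^4$, in each of the following cases.*

*(a) $\Phi$ is standard complex Gaussian, $U$ has orthonormal columns, and $N\ge r^2\log^CN$. Here $\gamma=0$.*

*(b) $\Phi$ consists of one or more coded diffraction patterns. The mask entries are i.i.d. with bounded sub-Gaussian norm, $\mathbb Ed=\mathbb Ed^2=0$, $\mathbb E|d|^2=1$ and $\mathbb E|d|^4=2$. The matrix $U$ has orthonormal columns and $|U_{ja}|^2\le\mu_1/n$. Here $\gamma=\mu_1\log N/N$.*

*(c) $\Phi$ is any matrix with unit rows, and $U$ is standard complex Gaussian. Here $\gamma=\|\Phi\|^2/N$.*

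Case (c) includes Fourier ptychography without masks. There $\Phi^*\Phi$ is diagonal in the Fourier basis, with entries proportional to the number of pupils covering each frequency. Roughly even coverage gives $\gamma=O(1/n)$.

After completion one may apply any stable static solver; see [10] for coded diffraction patterns. We state two end-to-end cases. The three-mask scheme below is from [9].

**Corollary 2.4 (Recovering the frames).** *Let Assumption 1.1 hold, let $U$ have orthonormal columns, and let $\Phi$ be either*

- *standard complex Gaussian with $N=\lceil Cn\rceil$, or*
- *the three patterns with masks $d_j$, $d_j(1+\omega^j)$ and $d_j(1+\mathrm i\omega^j)$, where $d$ is standard complex Gaussian and $U$ is as in Proposition 2.3(b).*

*If $n\ge8$ and $(\kappa\log n)^Cr^2T\le q\le n$, then an expected*
$$Cnr+(\kappa\log n)^C(n+qr^2T)$$
*intensities suffice to compute, in polynomial time, estimates with $\operatorname{dist}(\hat x_k,x_k)\le\epsilon\|x_k\|$ for all $k$. The failure probability is $O(n^{-10})$ in the first case and $O(\mu_1r^4\log n/n)$ in the second.*

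### C. Discussion

*1) Optimality.* Suppose fewer than $nr$ entries are read. Then some nonzero $\Delta\in\mathbb C^{n\times r}$ satisfies $\phi_i^*\Delta b_k=0$ on all of them. Every matrix $H+t\Delta$ gives the same data, even if the phases and the $b_k$ are revealed. So the term $Cnr$ in Corollary 2.4 is optimal up to a numerical constant. It dominates when both $r$ and $n/(qrT)$ exceed $(\kappa\log n)^C$.

*2) Why shared measurement vectors help.* With a Gaussian instrument, each frame is measured by an i.i.d. Gaussian matrix, as in [1]. Only independence between frames is dropped. Two frames now share about $\rho^2N$ pixels, and their intensities there carry information about $|b_k^*b_l|^2$. This lets us learn the short side of the matrix first. Each pixel then becomes an $r$-dimensional Gaussian PR problem.

*3) Limitations.* Assumption 1.1 is stronger than the incoherence assumed in [1]. We need somewhat more than $r^2$ frames, and the exponents of $\Lambda$ are large and unoptimized. We claim nothing about the model with independent matrices, nor that the term $r^2\sqrt{Nq}$ is necessary.

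## III. Proving Theorem 2.1

### A. Lemmas Needed

Suppose first that $r\ge\theta^{-2}$. If the constant in Theorem 2.1 is large relative to $C_1$, its hypotheses give
$$r\ge\theta^{-2},\qquad s\ge r^2\theta^{-2},\qquad pN\ge p\sqrt{Ns}\ge r^2\theta^{-2},\qquad \rho s\ge Cr.\tag{2}$$
The lemmas assume (2) and are proved in Appendix A.

Define $\Psi:\mathbb R^s\to\mathbb S$ by $\Psi e_l=b_lb_l^*/\sqrt s$ for $l\in Q_0$. Put $M=\mathcal W\Psi$, and let $P$ project onto its row space.

**Lemma 3.1 (Subspace).** *W.h.p., $\|\hat P-P\|\lesssim\theta$ and $\|L\|^2\lesssim\theta^2pN$. Moreover, $\|(L-M^+)y\|\lesssim\theta r\|y\|$ for all $y$ in the range of $\mathcal W$.*

**Lemma 3.2 (Rough coefficients).** *W.h.p., at least 90% of the anchors have the following property. There is a unitary or anti-unitary map $V$ such that, after replacing all $w_i,b_k$ by $Vw_i,Vb_k$,*
$$\Big\|\frac1s\sum_{l\in Q_0}(\hat b_l\hat b_l^*-b_lb_l^*)^2\Big\|\lesssim\theta^{1/20}r.$$

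Call these anchors *good*. The replacement preserves $Y$ and Assumption 1.2. Since $V$ depends only on the anchor and the data for $Q_0$, the other $b_k$ remain conditionally i.i.d. standard Gaussian. We make this replacement from now on.

For a linear map $\mathcal E:\mathbb S\to\mathbb S$ and a standard Gaussian $b$, put $\|\mathcal E\|_{L^2}^2=\mathbb E\|\mathcal E(bb^*)\|_F^2$. The Choi operator of $\mathcal E$ acts on $Z\in\mathbb C^{r\times r}$ by
$$\mathcal C_{\mathcal E}(Z)u=\sum_{j=1}^r\mathcal E(ue_j^*)Ze_j.$$
Write $\operatorname{Ad}_G(S)=GSG^*$.

**Lemma 3.3 (Rounding).** *Let $\mathcal G=\operatorname{Ad}_{G_0}+\mathcal E$, with $\|G_0-I\|\le1/4$. Suppose that, for some $\alpha\le\beta\le\theta^{1/100}$,*
$$\|\mathcal E\|_{L^2}\le\alpha r,\qquad \|\mathcal C_{\mathcal E}(Z)\|\le\beta r\|Z\|\quad\text{for all }Z.$$
*There is a matrix $G$, determined by $\mathcal G$ and $G_0$, with $\|G-G_0\|\le C\beta$ and the following property. W.h.p. over a standard Gaussian $b$, every Hermitian $\Xi$ with $\|\Xi\|\le r/100$ satisfies*
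$$\operatorname{dist}\big(\operatorname{top}(\mathcal G(bb^*)+\Xi),Gb\big)\lesssim\alpha+\|\Xi Gb\|/r.$$

Since $\|b\|\approx\sqrt r$, the lemma turns relative error $\alpha$ into relative error $\alpha/\sqrt r$. The part of the error that is linear in $b$ is absorbed into $G$, and what remains is much smaller.

Call a group $Q_t$ *$(G,\eta)$-accurate* if $\operatorname{dist}(\hat b_k,Gb_k)\le\eta$ for all $k\in Q_t$.

**Lemma 3.4 (First frames).** *For a good anchor, w.h.p. $Q_1$ is $(G_1,\theta^{1/50})$-accurate for some $G_1$ with $\|G_1-I\|\le\theta^{1/50}$.*

**Lemma 3.5 (Pixel update).** *Suppose $Q_t$ is $(G,\eta)$-accurate, with $\|G-I\|\le1/4$ and $\eta\le\theta^{1/50}$. Put $\mathcal D=\mathcal W\operatorname{Ad}_{G^{-1}}-\hat{\mathcal W}$. After the pixel update, w.h.p.*
$$\max_i\|\hat w_i\|\lesssim1,\qquad\|\mathcal D\|\lesssim\eta/r,\qquad\|\mathcal D\|_F\lesssim\eta/\sqrt r.\tag{3}$$

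**Lemma 3.6 (Frame update).** *In the setting of Lemma 3.5, suppose (3) holds. If $t<T$, then w.h.p. $Q_{t+1}$ is $(G',\tilde O(\theta\eta))$-accurate for some $G'$ with $\|G'-G\|\lesssim\eta$. If $t=T$, then w.h.p. Step 6 gives $\|\hat y_k-y_k\|\lesssim\eta$ for all $k$.*

### B. Proof of Theorem 2.1

*Large rank.* Fix a good anchor and put $\eta_t=2^{1-t}\theta^{1/50}$. We show by induction that $Q_t$ is $(G_t,\eta_t)$-accurate with $\|G_t-I\|\le1/4$.

Lemma 3.4 gives the case $t=1$. Lemmas 3.5 and 3.6 give a next error of $\tilde O(\theta\eta_t)\le\eta_t/2$. They also give $\|G_{t+1}-I\|\lesssim\sum_{t'\le t}\eta_{t'}\lesssim\theta^{1/50}$. The hidden exponents are the same in every iteration, so the induction closes for large $C_1$.

Step 6 therefore has error $\tilde O(\theta^{1/50}\epsilon)$. Assumption 1.2 gives $\|y_k\|\ge\|b_k\|^2/(r\sqrt\mu)\ge1/(2\sqrt\mu)$ w.h.p. Hence the relative error is at most $\epsilon/3$. W.h.p. more than half of the $J$ anchors are good, so Step 7 has relative error at most $\epsilon$. Since $T\le q\le N$, only polynomially many events were used.

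*Small rank.* We use [11, Theorem 1], in the following form. Suppose an $N\times q$ matrix of rank $R$, with $q\le N$, has row leverage scores at most $\mu_0R/N$ and column leverage scores at most $\mu_0R/q$. Then nuclear norm minimization recovers it from a Bernoulli sample of rate $C\mu_0R\log^2(2N)/q$, with probability at least $1-CN^{-c}$.

For $Y$, the row leverage scores are at most $\mu^3r^2/N$ by Assumption 1.2. Inequality (5) below, applied to all $q$ frames, shows that w.h.p. $R=r^2$ and the column leverage scores are at most $2\|b_k\|^4/q\lesssim r^2/q$. Since $r<\theta^{-2}$, the term $\Lambda^CNT$ in (1) makes $p$ large enough. Each of the $J$ attempts succeeds with probability at least $0.9$, so the majority is correct w.h.p. ∎

## IV. Stability Guarantee for Noisy LRPR

Suppose we observe $Y_{ik}+\nu_{ik}$ on $\Omega$. The noise matrix is arbitrary but independent of the $b_k$ and of $\Omega$. We use the normalization of Assumption 1.2.

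**Theorem 4.1.** *Assume the hypotheses of Theorem 2.1 and $r\ge\theta^{-2}$. If $\max_{i,k}|\nu_{ik}|\le\epsilon/(\Lambda^Cr^2)$, then Algorithm 1, run on the noisy data, satisfies the conclusion of Theorem 2.1.*

The proof is in Appendix C.

## V. Conclusions

When frames share measurement vectors, LRPR with Gaussian temporal coefficients can be solved in polynomial time with sample complexity linear in the rank. The argument covers Fourier-type instruments and reduces the dynamic problem to the static one. The main remaining questions are whether incoherence can replace Assumption 1.1, and whether efficient algorithms need $r^2\sqrt{Nq}$ entries under uniform sampling.

## References

[1] S. Nayer and N. Vaswani, "Sample-efficient low rank phase retrieval," arXiv:2006.06198.

[2] N. Vaswani, S. Nayer, and Y. C. Eldar, "Low rank phase retrieval," arXiv:1608.04141.

[3] S. Nayer, P. Narayanamurthy, and N. Vaswani, "Provable low rank phase retrieval," arXiv:1902.04972.

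[4] S. Nayer and N. Vaswani, "Fast and sample-efficient federated low rank matrix recovery from column-wise linear and quadratic projections," arXiv:2102.10217.

[5] G. Jagatap, Z. Chen, S. Nayer, C. Hegde, and N. Vaswani, "Sample efficient Fourier ptychography for structured data," *IEEE Trans. Comput. Imaging*, 2020.

[6] N. Vaswani, "Non-convex structured phase retrieval," arXiv:2006.13298.

[7] E. J. Candès and X. Li, "Solving quadratic equations via PhaseLift when there are about as many equations as unknowns," arXiv:1208.6247.

[8] E. J. Candès, X. Li, and M. Soltanolkotabi, "Phase retrieval from coded diffraction patterns," arXiv:1310.3240.

[9] E. J. Candès, Y. C. Eldar, T. Strohmer, and V. Voroninski, "Phase retrieval via matrix completion," arXiv:1109.0573.

[10] J.-F. Cai, Z. Jin, T. Wu, and R. Xia, "Stable recovery and benign overparameterized landscapes for phase retrieval from coded diffraction patterns," arXiv:2609.30825.

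[11] Y. Chen, "Incoherence-optimal matrix completion," arXiv:1310.0154.

[12] C. Cai, G. Li, Y. Chi, H. V. Poor, and Y. Chen, "Subspace estimation from unbalanced and incomplete data matrices: $\ell_{2,\infty}$ statistical guarantees," arXiv:1910.04267.

[13] S. Cao, P. Liang, and G. Valiant, "One-sided matrix completion from two observations per row," arXiv:2306.04049.

[14] N. Gillis, S. Saha, S. Sicilia, and A. Vandaele, "On the complexity of low-rank matrix signing and entrywise power matrix factorization," arXiv:2607.04875.

[15] G. Ongie, R. Willett, R. D. Nowak, and L. Balzano, "Algebraic variety models for high-rank matrix completion," arXiv:1703.09631.

[16] R. Ganti, L. Balzano, and R. Willett, "Matrix completion under monotonic single index models," arXiv:1512.08787.

[17] S. E. Leurgans, R. T. Ross, and R. B. Abel, "A decomposition for three-way arrays," *SIAM J. Matrix Anal. Appl.*, 1993.

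[18] M.-D. Choi, "Completely positive linear maps on complex matrices," *Linear Algebra Appl.*, 1975.

[19] A. Carignan-Dugas, M. Alexander, and J. Emerson, "A polar decomposition for quantum channels," *Quantum*, 2019.

[20] P. Jain, P. Netrapalli, and S. Sanghavi, "Low-rank matrix completion using alternating minimization," *STOC*, 2013.

[21] D. Hsu and S. Sabato, "Loss minimization and parameter estimation with heavy tails," *JMLR*, 2016.

[22] Z.-P. Liang, "Spatiotemporal imaging with partially separable functions," *ISBI*, 2007.

[23] J. A. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, 2012.

[24] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[25] G. W. Stewart and J.-G. Sun, *Matrix Perturbation Theory*, Academic Press, 1990.

## Appendix A. Proofs of the Lemmas

We use three standard tools.

- *Matrix Bernstein* [23]. Let $Z_a$ be independent centered matrices of size polynomial in $N$, with $\|Z_a\|\le R$. If $\sum\mathbb EZ_aZ_a^*$ and $\sum\mathbb EZ_a^*Z_a$ have norm at most $v$, then $\|\sum Z_a\|\lesssim\sqrt v+R$ w.h.p. Summands bounded only w.h.p. are first truncated. Their second moments are polynomial in $N$, so the bias is negligible.
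- *Gaussian hypercontractivity* [24]. A vector-valued Gaussian polynomial $f$ of degree at most three has comparable second and fourth moments, and $\|f\|\lesssim(\mathbb E\|f\|^2)^{1/2}$ w.h.p. Quadratic polynomials have sub-exponential tails.
- *Perturbation bounds* [25]. We use the inequalities of Weyl, Davis–Kahan and Wedin, including $\|F^+-F_0^+\|\le2\|F^+\|\|F_0^+\|\|F-F_0\|$ for matrices of equal rank.

Expanding in eigenvectors and applying Cauchy–Schwarz to Assumption 1.2 gives, for $S,S'\succeq0$,
$$\frac1N\sum_i(w_i^*Sw_i)(w_i^*S'w_i)\lesssim\frac{\operatorname{tr}S\operatorname{tr}S'}{r^2},\qquad \frac1N\sum_iw_i^*Sw_i\lesssim\frac{\operatorname{tr}S}r.\tag{4}$$

Let $\mathcal F$ be the space of functions $f(b)=b^*Sb$, $S\in\mathbb S$, with the Gaussian $L^2$ norm $\|f\|^2=\|S\|_F^2+(\operatorname{tr}S)^2$. Put $\iota f=(f(b_l))_{l\in Q_0}$. The constant $1$ and the coordinates of $bb^*-I$ form an orthonormal basis of $\mathcal F+\mathbb R$. The sum of their squares is $\tilde O(r^2)$ w.h.p. Since $s\ge r^2\theta^{-2}$, matrix Bernstein gives, w.h.p.,
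$$\big|\|\iota f\|_s^2-\|f\|^2\big|\lesssim\theta\|f\|^2\qquad\text{for all }f\in\mathcal F+\mathbb R.\tag{5}$$
In particular $\Psi\Psi^*\succeq I/2$, and $\frac1s\sum_l|u^*b_l|^4\le3$ for unit $u$. Also, w.h.p., $Y_{ik}\lesssim1$ and $|\|b_k\|^2-r|\lesssim\sqrt r$ for all $i,k$.

**Fact A.1.** *If $\Delta$ is Hermitian and $\|\Delta\|\le\|x\|^2/10$, then $\operatorname{dist}(\operatorname{top}(xx^*+\Delta),x)\le C\|\Delta x\|/\|x\|^2$.*

*Proof.* Let $\Delta_\perp$ be the compression of $\Delta$ to $x^\perp$. The matrix $xx^*+\Delta_\perp$ has leading eigenvector $x$, eigenvalue $\|x\|^2$ and gap at least $0.9\|x\|^2$. Also $\|\Delta-\Delta_\perp\|\le2\|\Delta x\|/\|x\|$. Apply Weyl and Davis–Kahan. ∎

### A. Proof of Lemma 3.1

Condition on the $b_l$. The matrix $M$ has rank $r^2$, and $\|M^+\|\lesssim r$. Let $O$ be an orthonormal basis matrix for its range, and put $E=\tilde M-M$. The entries of $E$ are independent and centered, with
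$$|E_{il}|\lesssim\frac1{p\sqrt{Ns}},\qquad \mathbb EE_{il}^2\lesssim\frac1{pNs}.$$
Matrix Bernstein, summed over entries, gives
$$\|O^*E\|\lesssim(pN)^{-1/2}+(p\sqrt{Ns})^{-1}\lesssim\theta/r.$$

Write $\operatorname{off}$ for diagonal deletion, and let $E_i$ be row $i$ of $E$ as a column vector. The matrices $Z_i=\operatorname{off}(E_iE_i^*)$ are independent and centered. W.h.p., $\|Z_i\|\lesssim(pN)^{-1}+(p^2Ns)^{-1}$. The matrix $\mathbb EZ_i^2$ is diagonal with entries $\tilde O(s/(pNs)^2)$. Matrix Bernstein and (2) give $\|\operatorname{off}(E^*E)\|\lesssim\theta^2/r^2$.

Put $F=O^*\tilde M$ and $F_0=O^*M$. Then $\hat K=F^*F+R$, where
$$R=\operatorname{off}(E^*E)-\operatorname{off}(E^*OO^*E)-\operatorname{diag}(F^*F).$$
Since $\|Fe_l\|^2\lesssim1/s+\theta^2/r^2$, we obtain
$$\|R\|\lesssim\theta^2/r^2,\qquad\|F-F_0\|\lesssim\theta/r.\tag{6}$$
Thus $\|F^+\|\lesssim r$ and $\|\hat K_0^+\|\lesssim r^2$. By Davis–Kahan and Wedin, both $\hat P$ and $P$ are within $\tilde O(\theta)$ of the projection onto the row space of $F$. This proves the first claim.

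Next,
$$LO=\hat K_0^+F^*FF^+=\hat PF^+-\hat K_0^+RF^+.$$
This is within $\tilde O(\theta r)$ of $F^+$, and hence of $F_0^+=M^+O$. This proves the bound on $L-M^+$.

Finally, each diagonal entry of $\tilde M^*\tilde M$ is $\tilde O(1/(ps))$ w.h.p. Therefore
$$\|L\|^2\lesssim r^2+r^4/(ps)\lesssim\theta^2pN.\qquad∎$$

### B. Proof of Lemma 3.2

Here $\mathbb R^s$ carries the norm $\|\cdot\|_s$. The range of $P$ is $\iota\mathcal F$. By (5) and Lemma 3.1, the polar factor $\mathcal J$ of $\hat P\iota$ is an isometry from $\mathcal F$ onto the range of $\hat P$, and $\|\mathcal J-\iota\|\lesssim\theta$.

*1) Multiplication operators.* Let $A_fg$ be the $L^2$ projection of $fg$ onto $\mathcal F$. Hypercontractivity gives $\|A_f\|\le C\|f\|$. We claim that, w.h.p.,
$$\|\mathcal J^*\hat A_{\mathcal Jf}\mathcal J-A_f\|\lesssim\sqrt\theta\qquad\text{whenever }\|f\|\le2.\tag{7}$$

The ball of radius $2$ in $\mathcal F$ has an $N^{-2}$-net with $\exp(Cr^2\log N)$ points. Clipping is $1$-Lipschitz, and $|f(b_l)|\le2r\|f\|$. By Hoeffding's inequality, the sample means of $[f][g][h]$ and $[g]^2$ are therefore within $\tilde O(\theta)$ of their expectations, uniformly on this ball. Removing the clipping changes these expectations by at most $1/N$. Since $(x-[x])^2\le x^2-[x]^2$, (5) gives $\|\iota g-[\iota g]\|_s\lesssim\sqrt\theta$ on the ball.

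For unit $g,h$, consider $\langle[\mathcal Jf]\mathcal Jg,\mathcal Jh\rangle_s$. Replace $\mathcal Jg$ by $[\iota g]$, then $\mathcal Jh$ by $[\iota h]$, then $[\mathcal Jf]$ by $[\iota f]$. At each replacement, one of the other factors is entrywise $O(\log N)$ and the remaining one has norm $O(1)$. Each replacement thus costs $\tilde O(\sqrt\theta)$. The result is within $\tilde O(\theta)$ of $\mathbb Efgh$, which proves (7).

*2) The anchor.* Choose coordinates $z_1,\dots,z_r$ of $b$ with the first axis along $b_{k_0}$. Put $\chi=|z_1|^2$ and $\chi_0=\|b\|^2/(r+1)$. For $f=b^*Sb$,
$$\mathbb E\chi f=S_{11}+\operatorname{tr}S,\qquad \mathbb E\chi_0f=\operatorname{tr}S=\mathbb Ef.$$
Hence $\iota^*(se_{k_0})=\|b_{k_0}\|^2(\chi-\chi_0)$ and $\|\chi-\chi_0\|^2=r/(r+1)$. By (5), $\|\iota^*\mathbf 1-\chi_0\|\lesssim\theta$. Moreover,
$$\frac1s\sum_{k\in Q_0}\|(\mathcal J-\iota)^*se_k\|^2=\|\mathcal J-\iota\|_F^2\lesssim\theta^2r^2.$$
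By Markov's inequality, 90% of the anchors satisfy $\|\mathcal J^*\hat\chi-\chi\|\lesssim\theta+1/r\lesssim\theta$. Fix such an anchor.

*3) The exact spectra.* Put $h_j=\bar z_1z_j$ for $j\ge2$, and $\chi'=\sum_{j\ge2}|z_j|^2/(r-1)$. The space $\mathcal F$ is the orthogonal sum of

- $\mathcal T$, spanned by the real and imaginary parts of the $h_j$;
- the traceless Hermitian forms in $z_2,\dots,z_r$;
- $\operatorname{span}(\chi,\chi')$.

By phase symmetry in $z_1$ and unitary symmetry in $z_2,\dots,z_r$, the operator $A_\chi$ preserves each summand. Since $\mathbb E\chi^m=m!$, it equals $2$ on the first and $1$ on the second. On the third, the bilinear form of $A_\chi-2$ and the Gram matrix are
$$\begin{pmatrix}2&0\\0&-\frac r{r-1}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}2&1\\1&\frac r{r-1}\end{pmatrix}.$$
The first has singular values at least $1$ and the second has norm at most $3$. So $\mathcal T$ is exactly the eigenspace for the eigenvalue $2$, with gap at least $1/3$.

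On the complex span of $\mathcal T$, which has orthonormal basis $\{h_j,\bar h_j\}$, we have
$$A_{h_2}h_j=0\ \ (j\ge2),\qquad A_{h_2}\bar h_j=z_2\bar z_j\ \ (j\ge3),\qquad A_{h_2}\bar h_2=\pi.$$
Here $\pi$ is the projection of $|z_1z_2|^2$. It is a real diagonal form, and $\|\pi\|\ge\mathbb E\pi\chi/\|\chi\|=\sqrt2$. Thus this restriction of $A_{h_2}$ has kernel $\operatorname{span}(h_j)$, and its other singular values are at least $1$. The conjugate statement holds for $A_{\bar h_2}$.

After rotating $z_2,\dots,z_r$, any unit $f\in\mathcal T$ equals $\sqrt2\operatorname{Re}h_2$. By the same formulas, the kernel of $A_f$ on $\mathcal T$ is spanned by $g=\sqrt2\operatorname{Im}h_2$, and its other singular values are at least $1/\sqrt2$. Finally, $A_f+\mathrm iA_g=\sqrt2A_{h_2}$ and $A_f-\mathrm iA_g=\sqrt2A_{\bar h_2}$.

*4) Perturbation.* All three gaps are numerical constants. Apply (7) and Davis–Kahan three times. Up to errors $\tilde O(\sqrt\theta)$:

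- $\mathcal J^*\hat{\mathcal T}$ is $\mathcal T$, so $\mathcal J^*\hat f$ is a unit $f\in\mathcal T$;
- $\mathcal J^*\hat g$ is $\pm g$;
- the span of the $\mathcal J^*\hat h_j$ is $\operatorname{span}(h_j)$ or its conjugate.

An orthonormal basis of one of two close subspaces is close in operator norm to an orthonormal basis of the other. Every orthonormal basis of $\operatorname{span}(h_j)$ comes from a unitary change of $z_2,\dots,z_r$. So, after applying a unitary or anti-unitary $V$,
$$a_l=\bar\zeta_lb_l+v_l,\qquad \frac1s\sum_l|u^*v_l|^2\lesssim\theta\quad\text{for all unit }u,$$
where $\zeta_l$ is the first coordinate of $b_l$.

*5) Normalization.* Put $\tau=\theta^{1/10}$, $\lambda_l=1/\max(\|a_l\|/\sqrt r,\tau)$ and $m_l=\lambda_l|\zeta_l|-1$. For $l\ne k_0$, the numbers $|\zeta_l|$ are moduli of independent standard Gaussians. W.h.p., for every anchor, they are all $\tilde O(1)$, and at most a $2\tau^2$ fraction of them lie below $\tau$. The sums below omit $k_0$.

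The fraction of indices with $\|v_l\|>\tau^2\sqrt r$ is $\tilde O(\theta/\tau^4)=\tilde O(\tau^6)$. For these, $|m_l|\lesssim1/\tau$. For the others, $\big|\|a_l\|/\sqrt r-|\zeta_l|\big|\lesssim\tau^2$. Hence $|m_l|\lesssim1$, and $|m_l|\lesssim\tau$ if $|\zeta_l|\ge\tau$. Altogether $\frac1s\sum m_l^4\lesssim\tau^2$.

Up to a phase, $\hat b_l=b_l+\delta_l$, where $\delta_l=m_lb_l+\lambda_l(\zeta_l/|\zeta_l|)v_l$. For unit $u$, Cauchy–Schwarz gives
$$\frac1s\sum|u^*\delta_l|^2\lesssim\tau+\theta/\tau^2\lesssim\tau.$$
Since $\|\delta_l\|\le3\sqrt r$, it follows that $\frac1s\sum\|\delta_l\|^4\lesssim\tau r^2$. Now
$$\|(\hat b_l\hat b_l^*-b_lb_l^*)u\|\le\sqrt r\,|\delta_l^*u|+\|\delta_l\|\,|b_l^*u|.$$
The mean square of the right side is $\tilde O(\sqrt\tau\,r)$. The omitted index contributes $O(r^2/s)=O(1)$. ∎

### C. Proof of Lemma 3.3

The operator $\mathcal C_{\mathcal E}$ is the Hermitian block matrix $[\mathcal E(e_le_j^*)]_{l,j}$ acting on the stacked columns of $Z$. Gaussian fourth moments give
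$$\|\mathcal E\|_{L^2}^2=\|\mathcal C_{\mathcal E}\|_F^2+\|\mathcal E(I)\|_F^2.$$
The Choi operator of $\operatorname{Ad}_G$ is the rank-one operator $Z\mapsto\operatorname{tr}(G^*Z)G$.

Let $G=\operatorname{top}(\mathcal C_{\mathcal G})$, with its phase aligned to $G_0$. Fact A.1 gives $\|G-G_0\|_F\le C\alpha\sqrt r$. The eigenvalue equation reads
$$\|G\|_F^2\,G=\operatorname{tr}(G_0^*G)G_0+\mathcal C_{\mathcal E}(G).$$
Dividing by $\|G\|_F^2\ge r/2$ gives $\|G-G_0\|\le C\alpha+2\beta\|G\|$. Hence $\|G-G_0\|\le C\beta$.

Put $\mathcal E'=\mathcal G-\operatorname{Ad}_G$. The choice of $G$ gives $\mathcal C_{\mathcal E'}(G)=0$ and $\|\mathcal C_{\mathcal E'}\|_F\le\alpha r$. Also $\|\mathcal E'(I)\|_F\le\alpha r+\|GG^*-G_0G_0^*\|_F\le C\alpha r$.

Expand
$$\mathcal E'(bb^*)Gb=\sum_{l,j,m}b_l\bar b_jb_m\,\mathcal E'(e_le_j^*)Ge_m,$$
where subscripts now denote coordinates. Write
$$b_l\bar b_jb_m=\mathrm{He}_{ljm}+\delta_{jm}b_l+\delta_{jl}b_m.$$
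Here $\delta$ is the Kronecker symbol, and the $\mathrm{He}_{ljm}$ are cubic Hermite polynomials, orthogonal to linear functions. They satisfy $\mathbb E\|\sum\mathrm{He}_{ljm}t_{ljm}\|^2\le2\sum\|t_{ljm}\|^2$ for any vectors $t_{ljm}$.

The $\delta_{jm}$ terms sum to $\mathcal C_{\mathcal E'}(G)b=0$. The $\delta_{jl}$ terms sum to $\mathcal E'(I)Gb$. Therefore
$$\mathbb E\|\mathcal E'(bb^*)Gb\|^2\le2\|G\|^2\|\mathcal E'\|_{L^2}^2\le C\alpha^2r^2.$$
By hypercontractivity, both $\|\mathcal E'(bb^*)Gb\|$ and $\|\mathcal E'(bb^*)\|_F$ are $\tilde O(\alpha r)$ w.h.p. Also $\|Gb\|^2\ge r/4$ w.h.p. Apply Fact A.1 with $x=Gb$ and $\Delta=\mathcal E'(bb^*)+\Xi$. ∎

### D. Proof of Lemma 3.4

Put $\xi=\theta^{1/40}$ and $\Delta=\hat\Psi-\Psi$. By (5), the choice $S_l=b_lb_l^*-I$ is feasible in Step 3. The square root of the objective is a norm of the family $(S_l-\hat b_l\hat b_l^*)_l$. Lemma 3.2 and the triangle inequality therefore give
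$$\Big\|\frac1s\sum_l(S_l-b_lb_l^*)^2\Big\|\lesssim\xi^2r+1\lesssim\xi^2r.$$
Hence $\|\Delta\|_F\lesssim\xi r$. For each unit $u$, the map $x\mapsto u^*\Delta(x)$ has Frobenius norm $\tilde O(\xi\sqrt r)$.

Let $\mathcal G=\hat\Psi L\mathcal W$. Since $M^+\mathcal W=\Psi^+$,
$$\mathcal E:=\mathcal G-\operatorname{Ad}_I=\hat\Psi(L-M^+)\mathcal W+\Delta\Psi^+=:\mathcal E_1+\mathcal E_2.$$
Lemma 3.1 and $\mathbb E\|\mathcal W(bb^*)\|^2\lesssim1$ give $\|\mathcal E_1\|_{L^2}\lesssim\theta r$. By (5), the second-moment operator of $bb^*$ is at most $2\Psi\Psi^*$. So $\|\mathcal E_2\|_{L^2}\le\sqrt2\|\Delta\|_F\lesssim\xi r$.

For unit $u,u'$,
$$|u^*\mathcal C_{\mathcal E}(Z)u'|\le\sqrt r\,\|Z\|\Big(\sum_j\|u^*\mathcal E(u'e_j^*)\|^2\Big)^{1/2}.\tag{8}$$
For $\mathcal E_2$ the sum is $\tilde O(\xi^2r)$, because the $u'e_j^*$ are orthonormal and $\|\Psi^+\|\le\sqrt2$. For $\mathcal E_1$ it is $\tilde O(\theta^2r)$, because (4) gives
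$$\sum_j\|\mathcal W(u'e_j^*)\|^2=\frac1N\sum_i|w_i^*u'|^2\|w_i\|^2\lesssim\frac1r.$$
Lemma 3.3 thus applies with $G_0=I$ and $\alpha=\beta=\tilde O(\xi)$. Let $G_1$ be the resulting matrix.

Fix $k\in Q_1$ and put $\Theta_i=\hat\Psi Le_i$. Then $\sum_i\|\Theta_i\|_F^2\le2r^2\|L\|^2\lesssim\theta^2r^2pN$. The matrix rounded in Step 4 is $\mathcal G(b_kb_k^*)+\Xi$, where
$$\Xi=\sum_i\big((\Pi_k^j)_{ii}-1\big)\,y_k(i)\,\Theta_i.$$
The vector $b_k$ is independent of $G_1$ and the $\Theta_i$. So, w.h.p., $y_k(i)^2\lesssim1/N$ and $\|\Theta_iG_1b_k\|\lesssim\|\Theta_i\|_F$ for all $i$. Given such a $b_k$,
$$\mathbb E\big(\|\Xi\|_F^2+\|\Xi G_1b_k\|^2\big)\lesssim\frac1{pN}\sum_i\|\Theta_i\|_F^2\lesssim\theta^2r^2.$$
By Markov's inequality and Lemma 3.3, each of the $J$ conditionally independent estimates has error $\tilde O(\xi)$ with probability at least $0.9$. Their median has error $\tilde O(\xi)\le\theta^{1/50}$ w.h.p. ∎

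### E. Proof of Lemma 3.5

We use the inequality underlying [7, Theorem 1.3], proved in Section 2.3 there. For $m\ge Cr$ standard Gaussian vectors, with probability at least $1-Ce^{-cm}$,
$$\frac1m\sum_k|b_k^*Zb_k|\ge c\|Z\|_F\quad\text{for all }Z=S-ww^*\text{ with }S\succeq0,\ w\in\mathbb C^r.\tag{9}$$

Up to phases, write $\hat b_k=G(b_k+\delta_k)$ with $\|\delta_k\|\le2\eta$. Fix a pixel $i$, and let sums run over the $m$ frames of $Q_t$ sampled for it in $\Omega^0$. W.h.p., $m\ge\rho s/4$, (9) holds, and $\frac1m\sum b_kb_k^*\preceq2I$.

Replacing $b_k$ by $b_k+\delta_k$ changes the left side of (9) by at most
$$\frac1m\sum_k\big(4\eta\|Zb_k\|+4\eta^2\|Z\|\big)\le C\eta\|Z\|_F.$$
So (9) holds for the perturbed vectors with $c/2$ in place of $c$.

Put $w_i'=(G^*)^{-1}w_i$ and $\xi_i^2=\frac1m\sum_k|w_i^*\delta_k|^2\le4\eta^2\|w_i\|^2$. The objective at $w_i'w_i'^*$ is at most $Cm\|w_i\|\xi_i$. Optimality and the perturbed inequality, applied to $Z=G^*\hat S_iG-w_iw_i^*$, give $\|\hat S_i-w_i'w_i'^*\|_F\le C\|w_i\|\xi_i$. By Fact A.1, up to a phase,
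$$\hat w_i=w_i'+f_i,\qquad\|f_i\|\le C\xi_i.\tag{10}$$
This also holds when $w_i=0$. In particular $\|\hat w_i\|\lesssim1$.

The $\delta_k$ are independent of $\Omega^0$ on $Q_t$. Scalar Bernstein therefore gives, w.h.p. for all $i$,
$$\xi_i^2\le w_i^*\Gamma w_i,\qquad \Gamma=\frac Cs\sum_{k\in Q_t}\delta_k\delta_k^*+\frac{C\eta^2\log N}rI,\qquad\operatorname{tr}\Gamma\lesssim\eta^2.$$
Entry $i$ of $\sqrt N\mathcal D(S)$ is $\operatorname{tr}(\Delta_iS)$, where $\Delta_i=w_i'w_i'^*-\hat w_i\hat w_i^*$. Its modulus is at most $2\|Sw_i'\|\|f_i\|+\|S\|\|f_i\|^2$. The first bound in (4) gives $\|\mathcal D(S)\|^2\lesssim\eta^2\|S\|_F^2/r^2$. The second gives
$$\|\mathcal D\|_F^2=\frac1N\sum_i\|\Delta_i\|_F^2\lesssim\frac1N\sum_i\|f_i\|^2\lesssim\frac{\eta^2}r.\qquad∎$$

### F. Proof of Lemma 3.6

By Assumption 1.2 and (3), $\hat{\mathcal W}$ is injective and $\|\hat{\mathcal W}^+\|\lesssim r$. Let $O$ be an orthonormal basis matrix for its range. The rows of $O$ have squared norm $\tilde O(r^2/N)$.

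Let $\Pi$ be an independent sampling matrix of rate $p$. Matrix Bernstein gives $O^*\Pi O\succeq I/2$ w.h.p. For a fixed $y$, let $y_\perp=(I-OO^*)y$, and let $\tilde S$ be the sampled least-squares solution. Then
$$\hat{\mathcal W}(\tilde S-\hat{\mathcal W}^+y)=O(O^*\Pi O)^{-1}O^*(\Pi-I)y_\perp.$$
Also $\mathbb E\|O^*(\Pi-I)y_\perp\|^2\lesssim r^2\|y_\perp\|^2/(pN)$. So, with probability at least $0.9$,
$$\|\hat{\mathcal W}(\tilde S-\hat{\mathcal W}^+y)\|\lesssim\theta\|y_\perp\|.\tag{11}$$
For $y=y_k$ we have $\|y_\perp\|\le\|\mathcal D(Gb_kb_k^*G^*)\|$.

Suppose $t=T$. Then $\|y_\perp\|\le Cr\|\mathcal D\|\lesssim\eta$ for every $k$. The samples in Step 6 have not been used before, so (11) and the median give the claim.

Suppose $t<T$. Put
$$\mathcal G=\hat{\mathcal W}^+\mathcal W=\operatorname{Ad}_G+\mathcal E,\qquad\mathcal E=\hat{\mathcal W}^+\mathcal D\operatorname{Ad}_G.$$
Each $\Delta_i$ has rank at most two. For an independent Gaussian $b$, it follows that $\|\mathcal D(Gbb^*G^*)\|\lesssim\|\mathcal D\|_F\lesssim\eta/\sqrt r$, both in $L^2$ and w.h.p. Hence $\|\mathcal E\|_{L^2}\lesssim\eta\sqrt r$. Also $\|\mathcal E\|\lesssim\eta$, so (8) gives $\|\mathcal C_{\mathcal E}(Z)\|\lesssim\eta r\|Z\|$. Lemma 3.3 applies with $\alpha\lesssim\eta/\sqrt r\le\theta\eta$ and $\beta\lesssim\eta$, and yields $G'$.

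For $k\in Q_{t+1}$, the vector $b_k$ and its samples are independent of $\hat{\mathcal W}$. By (11), $\Xi=\tilde S_k^j-\mathcal G(b_kb_k^*)$ satisfies $\|\Xi\|_F\lesssim\theta\eta\sqrt r$ with conditional probability at least $0.9$. In that case $\|\Xi G'b_k\|/r\lesssim\theta\eta$. Lemma 3.3 and the median finish the proof. ∎

## Appendix B. Proofs of the Remaining Results of Section II

### A. Proof of Corollary 2.2

The leverage scores of $\mathcal W$ are $\tilde O(r^2/N)$. By matrix Bernstein, the $q$ reference pixels therefore preserve $\|\mathcal W(S)\|^2$ within a factor two for all $S$, w.h.p. So they satisfy Assumption 1.2 with $2\mu$ in place of $\mu$.

Run Algorithm 1 on this $q\times q$ block with $T'=T+\lceil C\log N\rceil$ iterations. Keep the original $N$ in all logarithms and failure probabilities. The proof of Theorem 2.1 is unchanged, and its hypotheses hold.

If $r<\theta^{-2}$, the block is recovered exactly, and it has the same row space as $Y$. Any $r^2$ of the matrices $b_kb_k^*$ almost surely form a basis of $\mathbb S$. Each row of $Y$ is therefore found from its observed entries by solving a linear system.

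Otherwise, fix a good anchor. The matrix $\tilde S_k$ selected in Step 6 satisfies $\|\tilde S_k-Gb_kb_k^*G^*\|_F\lesssim r\eta_{T'}$. By Fact A.1, $\hat b_k=\operatorname{top}(\tilde S_k)$ is within $\epsilon N^{-3}$ of $Gb_k$ for every $k$.

Apply the pixel update to all $N$ rows, using their observed entries. The derivation of (10) did not use independence of the $\delta_k$. It gives $\operatorname{dist}(\hat w_i,w_i')\le C\epsilon N^{-3}\|w_i\|$. Thus the numbers $|\hat w_i^*\hat b_k|^2$ approximate every column of $Y$ to relative error $\epsilon/3$. Take medians over the anchors. ∎

### B. Proof of Proposition 2.3

Scale so that $\|\Sigma\|=r^{-1/2}$, and put $g_i=U^*\phi_i$, so that $w_i=\Sigma g_i$. The coordinates of $g_i$ are sub-Gaussian, which gives $\|w_i\|^2\le C\log N$ w.h.p. The other two conditions follow if
$$\frac12\le\frac{N^{-1}\sum_i(g_i^*Sg_i)^2}{\|S\|_F^2+(\operatorname{tr}S)^2}\le\frac32\qquad\text{for all Hermitian }S\ne0.\tag{12}$$
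In case (a), this follows as in (5).

In cases (b) and (c), consider the $r^4$ averages $F=\frac1N\sum_ig_{ia}\bar g_{ib}g_{ic}\bar g_{id}$. Their expectations are the Gaussian ones; in (b) this follows from the moment conditions on the masks. If each has variance at most $C\gamma$, then Markov's inequality bounds the Frobenius error of this tensor by $1/2$ with probability at least $1-C\gamma r^4$. That implies (12).

In case (c), the Gaussian Poincaré inequality gives
$$\operatorname{Var}F\le C\|\Phi\|^2\,\mathbb E\|\nabla_gF\|^2\le C\|\Phi\|^2/N.$$

In case (b), use the Efron–Stein inequality. Resample entry $j$ of one mask, changing it by $\delta$, and expand the change in $F$.

Up to conjugation, a term linear in $\delta$ has the form $N^{-1}\delta U_{ja}\sum_f\omega^{jf}\pi_f$, where $\pi_f$ is a product of three coordinates of the $g_i$. Bound $|\delta|$ by its maximum over all entries, and use Parseval's identity in $j$. The expected sum of squares of these terms, over all entries and masks, is at most $C\mu_1\log N/N$.

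Every other term contains a factor $|U_{ja}U_{jb}|$ and a sum over $n$ frequencies. Its second moment is at most $C(\mu_1/n)|U_{jb}|^2(n/N)^2$. Summing over $j$ and the $N/n$ masks gives $C\mu_1/N$. ∎

### C. Proof of Corollary 2.4

Assumption 1.2 follows from Proposition 2.3. For three masks, apply case (b) to the first mask. Each remaining row is a unimodular combination of two consecutive rows of that pattern, so $\mu$ changes only by a constant. Apply Corollary 2.2 with accuracy $\epsilon n^{-C'}$, for a large constant $C'$.

For Gaussian $\Phi$, [7, Theorem 1.3] states that, with probability $1-O(e^{-cN})$, PhaseLift recovers every $x$ from intensities with error $\nu$ to distance at most $C\|\nu\|_1/(N\|x\|)$. This gives the claim.

For three masks, put $\zeta_f=\sum_jd_jx_k(j)\omega^{jf}$. The intensities are $|\zeta_f|^2$, $|\zeta_f+\zeta_{f+1}|^2$ and $|\zeta_f+\mathrm i\zeta_{f+1}|^2$. They determine $\bar\zeta_f\zeta_{f+1}$ linearly. Given $x_k$, each $d_j$ and each $\zeta_f/\|x_k\|$ is standard Gaussian. So w.h.p. all their moduli lie in $[n^{-C},n^C]$. Multiply successive phase ratios to find $\zeta$ up to a global phase, invert the Fourier transform, and divide by $d$. These steps amplify the error by at most a fixed power of $n$. ∎

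## Appendix C. Proof of Theorem 4.1

Let $\sigma=\max|\nu_{ik}|\le\epsilon\theta^3/r^2$. Since $\eta_t\ge\theta\epsilon$, we have $\sigma\le\theta^2\eta_t/r^2$ for all $t\le T$. Condition on the noise. All independence statements remain valid, and we check the lemmas in turn.

*Lemmas 3.1–3.3.* On $Q_0$, the set $\Omega^1$ has $\tilde O(ps)$ entries per row and $\tilde O(pN)$ per column, w.h.p. The Schur test shows that $\|\tilde M\|\lesssim1$ and that the noise changes $\tilde M$ by $\tilde O(\sigma)$. So (6), and hence Lemma 3.1, still hold. Lemma 3.2 uses the observations only through $\|\hat P-P\|$. Lemma 3.3 does not use them.

*Lemma 3.4.* The variance bound for $\Xi$ is unchanged. Its mean now has Frobenius norm at most $\sqrt2\|L\|\sigma\lesssim r^2\sigma\le\theta^2$, which is negligible.

*Lemma 3.5.* We now have $\|\hat S_i-w_i'w_i'^*\|_F\le C(\|w_i\|\xi_i+\sigma)$. If $\|w_i\|^2\le C'\sigma$, with $C'$ a large constant, then $\|\Delta_i\|_F=O(\sigma)$. Otherwise Fact A.1 gives $\|f_i\|\le C\xi_i+C\sigma/\|w_i\|$. Shrinking $f_i$ to length at most $C\xi_i$ then changes $\Delta_i$ by $O(\sigma)$. Both bounds on $\mathcal D$ therefore grow by $O(\sigma)$, and (3) persists.

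*Lemma 3.6.* The vector $y_k$ changes by at most $\sigma$ in norm. This adds $\tilde O(r\sigma)\lesssim\theta\eta_t\sqrt r$ to the bound on $\|\Xi\|_F$, and $\tilde O(\sigma)$ to the error in Step 6.

The proof of Theorem 2.1 now applies without change. ∎
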